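\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} \hskip 2pt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rt}{\mathord{\rightarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf Border strip determinants for reverse plane partitions

of arbitrary skew shape}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A conjecture of Morales, Pak and Panova, proved by Guo, Zhao and Zhong and by Hwang, Kim, Yoo and Yun, writes the generating function of reverse plane partitions of a skew staircase as a power of $q$ times a determinant of the corresponding generating functions of border strips. We show that every skew shape has such a formula, with a separate variable for each diagonal, and we find all outside decompositions that give one. For a connected shape, the formula holds if and only if a translate of the cutting strip passes through all the inner corners. We also find the cutting strips that work for all shapes when each entry may carry its own power of $q$, and we prove a Pfaffian analogue for all shifted skew shapes.
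\end{abstract}

\section{Introduction}

While studying $q$-analogues of Naruse's hook length formula, Morales, Pak and Panova \cite[Conjecture 9.6]{MPP} were led to a determinant of $q$-Euler numbers that should count the reverse plane partitions of a skew staircase. Two independent proofs were given by Guo, Zhao and Zhong \cite{GZZ} and by Hwang, Kim, Yoo and Yun \cite{HKYY}. For semistandard tableaux, Hamel and Goulden \cite{HG} had shown that there is a determinant of this kind for every outside decomposition of every skew shape. The purpose of this paper is to decide exactly how much of their theorem holds for reverse plane partitions.

We write $(i,j)\in\Z^2$ for the square in row $i$ and column $j$, and order the squares componentwise. The content of $u=(i,j)$ is $c(u)=j-i$. Let $D=\lambda/\mu$ be a nonempty skew shape. Its minimal squares are called \emph{inner corners}, and $\ell_c$ denotes its number of squares of content $c$. A reverse plane partition of shape $D$ is an order-preserving map from $D$ to the nonnegative integers. For any map $\pi\colon D\to\Z$, put $x^\pi=\prod_{u\in D}x_{c(u)}^{\pi(u)}$, and let
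\[
R_D=\sum_{\pi\in\mathrm{RPP}(D)}x^\pi
\]
be the trace generating function of the reverse plane partitions of shape $D$. For a series $F$ in the variables $x_c$, we write $F(q)$ for the result of setting all of them equal to $q$.

Let $\delta_n=(n-1,n-2,\ldots,1)$. The theorem of \cite{GZZ,HKYY} reads
\begin{equation}\label{mpp}
q^{k(k-1)(6n+8k-1)/6}\,R_{\delta_{n+2k}/\delta_n}(q)
=\det\left[\widetilde E^*_{2(n+i+j)-3}(q)\right]_{i,j=1}^k .
\end{equation}
Here $\widetilde E^*_{2m+1}(q)=R_{\delta_{m+2}/\delta_m}(q)$ is a normalized $q$-Euler number. It counts the words $w_1\ge w_2\le\cdots\le w_{2m+1}$ of nonnegative integers by their sum.

Hwang, Kim, Yoo and Yun \cite[Section 6]{HKYY} extended \eqref{mpp} to a determinant of Lascoux--Pragacz type for a restricted class of skew shapes. Cigler and Krattenthaler \cite{CK} related determinants of bounded alternating sequences to plane partitions of strip shapes. More recently, Adilzhan and Yeliussizov \cite{AY1,AY2} proved Hamel--Goulden formulas for flagged Schur functions and their generalizations. Adding $i$ to row $i$ turns a reverse plane partition into a flagged tableau, so their work gives a determinant for $R_D(q)$ for every outside decomposition. Its entries, however, count fillings of border strips with flags that depend on $D$, whereas those of \eqref{mpp} count unrestricted reverse plane partitions. The question is when the flags can be removed.

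A \emph{cutting strip} is a sequence $\theta=(\theta_c)_{c\in\Z}$ of squares such that $\theta_c$ has content $c$, and $\theta_{c+1}$ is immediately to the right of or immediately above $\theta_c$. Accordingly, we say that step $c$ of $\theta$ is $\rt$ or $\up$. Every square $u$ equals $\theta_{c(u)}+(d,d)$ for a unique integer $d=d(u)$, its \emph{depth}. The diagonal translates of $\theta$ cut $D$ into border strips $S_1,\ldots,S_k$, each being a maximal connected set of squares of $D$ of equal depth. The decompositions obtained in this way are precisely the outside decompositions of Hamel and Goulden; see Chen, Yan and Yang \cite{CYY}. Let $a_i$ and $b_i$ be the least and the greatest content in $S_i$. Put $\theta[a,b]=\{\theta_a,\ldots,\theta_b\}$ and
\[
R[a,b]=\begin{cases}R_{\theta[a,b]},& a\le b,\\ 1,& a=b+1,\\ 0,& a>b+1.\end{cases}
\]

We call $\theta$ \emph{level} for $D$ if inner corners in the same connected component of $D$ always have the same depth. For connected $D$, this means that one diagonal translate of $\theta$ contains all the inner corners. For $u\in D$, let
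\[
e(u)=d(u)-\min\{d(v)\mid v\in D,\ v\le u\}.
\]
Our main result is the following.

\begin{thm}\label{main}
For every skew shape $D$ and every cutting strip $\theta$,
\begin{equation}\label{maineq}
\det\big[R[a_i,b_j]\big]_{i,j=1}^k=x^e\,(R_D+Y),
\end{equation}
where $Y$ is a power series with nonnegative coefficients and no constant term. Moreover, $Y=0$ if and only if $\theta$ is level for $D$. In particular, there is an integer $N$ with
\begin{equation}\label{qeq}
q^NR_D(q)=\det\big[R[a_i,b_j](q)\big]_{i,j=1}^k
\end{equation}
if and only if $\theta$ is level for $D$, and then $N=\sum_{u\in D}e(u)$.
\end{thm}

Every skew shape has a level cutting strip. Let $\rho_c$ be the least square of content $c$ in $\{(i,j)\mid i,j\ge1\}\setminus\mu$. We call $\rho$ the \emph{inner rim}. It cuts $\lambda/\mu$ into its Kreiman decomposition.

\begin{cor}\label{all}
Let $\lambda/\mu$ be any skew shape, and let $\theta$ be its inner rim. Then
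\[
R_{\lambda/\mu}\prod_c x_c^{\binom{\ell_c}{2}}=\det\big[R[a_i,b_j]\big]_{i,j=1}^k .
\]
\end{cor}

The outer rim, which gives the decomposition of Lascoux and Pragacz \cite{LP}, behaves differently. For a connected shape it assigns depth $1-\ell_c$ to an inner corner of content $c$. Thus the Lascoux--Pragacz determinant satisfies \eqref{qeq} exactly when all diagonals through inner corners have the same length. For example, the depths in $(4,4)/(1)$ with respect to the inner and the outer rim are
\begin{equation}\label{example}
\begin{array}{cccc}&\mathbf{0}&0&0\\ \mathbf{0}&0&1&1\end{array}
\qquad\text{and}\qquad
\begin{array}{rrrr}&\mathbf{-1}&-1&0\\ \mathbf{0}&0&0&0\end{array},
\end{equation}
with the inner corners in bold. Only the first strip is level, and it gives
\[
x_1x_2\,R_{(4,4)/(1)}=R[-1,3]\,R[1,2]-R[-1,2]\,R[1,3].
\]

If we keep the zigzag strip of \eqref{mpp}, the outer shape may still be arbitrary. The entries below are, up to normalization, the $q$-tangent and $q$-secant numbers of Prodinger \cite{Pro}.

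\begin{cor}\label{euler}
Let $\lambda$ be any partition properly containing $\delta_n$, and cut $D=\lambda/\delta_n$ along the zigzag $\theta=\{(i,j)\mid n+1\le i+j\le n+2\}$. Then \eqref{qeq} holds with
\[
N=\sum_{(i,j)\in D}\left\lfloor\frac{i+j-n-1}{2}\right\rfloor .
\]
For $a\le b$, the entry $R[a,b](q)$ counts by their sum the words of $b-a+1$ nonnegative integers with $w_1\ge w_2\le\cdots$ if $a\equiv n\pmod 2$, and with $w_1\le w_2\ge\cdots$ otherwise.
\end{cor}

The decomposition into rows is usually not level. Nevertheless it gives a classical determinant for $R_D(q)$, in which each entry is multiplied by its own power of $q$; see Krattenthaler \cite{Kra}. One might hope that with this extra freedom the whole Hamel--Goulden theorem carries over. It does not, and the cutting strips that survive can be listed.

\begin{thm}\label{twist}
For a cutting strip $\theta$, the following are equivalent.
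\begin{itemize}
\item[(1)] For every skew shape $D$, there are Laurent monomials $m_{ij}$ in the variables $x_c$ such that $R_D=\det\big[m_{ij}R[a_i,b_j]\big]$.
\item[(2)] For every skew shape $D$, there are integers $n_{ij}$ such that $R_D(q)=\det\big[q^{n_{ij}}R[a_i,b_j](q)\big]$.
\item[(3)] The sequence of steps of $\theta$ is constant, or has one of the forms
\[
\cdots\up\,\up\,\up\,\rt\,\rt\,\rt\cdots,\qquad\qquad
\cdots\up\,\up\,\up\,\rt\,\up\,\rt\,\rt\,\rt\cdots .
\]
\end{itemize}
\end{thm}

Unlike Theorem \ref{main}, this theorem concerns all shapes at once. We do not classify the individual pairs $(D,\theta)$ for which exponents $n_{ij}$ exist.

In Section 2 we evaluate the determinant with arbitrary lower bounds on the diagonals. That step is a flagged Hamel--Goulden formula, and we claim no novelty for it. Our contribution is to determine when the bounds disappear, which is done in Sections 3 and 4. Section 5 extends Theorem \ref{main} and Corollary \ref{all} to shifted skew shapes.

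\section{Words on a cutting strip}

This section interprets the determinant in \eqref{maineq} as a generating function of integer fillings of $D$. The lattice path argument is that of Hamel and Goulden \cite{HG}. Versions with weights depending on the content appear in \cite{FK}, and versions with flags in \cite{AY1,AY2}. We give a full proof in the form needed later. The subtraction of the depth at the end of the proof generalizes the last bijection of \cite{GZZ}.

Fix $D$, $\theta$ and a function $f\colon\Z\to\Z$. For $a\le b$, an \emph{$f$-word} on $[a,b]$ is a sequence of integers $w_a,\ldots,w_b$ with $w_c\ge f(c)$, such that $w_c\le w_{c+1}$ if step $c$ is $\rt$, and $w_c\ge w_{c+1}$ if step $c$ is $\up$. Let $R_f[a,b]$ be the sum of $x_a^{w_a}\cdots x_b^{w_b}$ over these words. As before, $R_f[a,b]$ is $1$ for $a=b+1$ and $0$ for $a>b+1$. For $f=0$ we recover $R[a,b]$. Let $\Omega_f$ be the set of order-preserving maps $\pi\colon D\to\Z$ such that
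\[
\pi(u)+d(u)\ge f(c(u))\quad\text{for all }u\in D.
\]

\begin{thm}\label{paths}
For every function $f\colon\Z\to\Z$,
\[
\det\big[R_f[a_i,b_j]\big]_{i,j=1}^k=\sum_{\pi\in\Omega_f}x^{\pi+d}.
\]
\end{thm}

We first look at two neighboring diagonals. The squares of contents $c$ and $c+1$ form a chain $C_c$, in which the two contents alternate. Call two squares of $C_c$ \emph{partners} if they have the same depth. Partners are consecutive in $C_c$, and the depth increases by one from each pair of partners to the next. In particular, $d$ is order-preserving. A square of $D\cap C_c$ is \emph{single} if its partner in $C_c$ is not in $D$. The single squares of content $c$ are the last squares of the strips with $b_i=c$. Those of content $c+1$ are the first squares of the strips with $a_i=c+1$.

\begin{lem}\label{chain}
If step $c$ is $\rt$, then a single square of content $c+1$ must be the least element of $D\cap C_c$, and a single square of content $c$ must be the greatest. If step $c$ is $\up$, the same holds with least and greatest exchanged. In particular, the $a_i$ are distinct, and so are the $b_i$.
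\end{lem}

\pf A square lying between two squares of $D$ belongs to $D$. Hence $D\cap C_c$ consists of consecutive elements of $C_c$. If step $c$ is $\rt$, the smaller of two partners has content $c$. So a single square of content $c+1$ has its predecessor outside $D$, and a single square of content $c$ has its successor outside $D$. If step $c$ is $\up$, the smaller of two partners has content $c+1$, and the roles are exchanged.
\qed

\noindent{\it Proof of Theorem \ref{paths}.}
Only the integers $c$ with $\min_i a_i-1\le c\le\max_j b_j$ will matter. Choose $L\ge1$ with $|f(c)|\le L$ in this range, and form an acyclic directed graph as follows. For each $c$, let $\Lambda_c$ be a directed path through the vertices $(c,s)$, $-L\le s\le L$, with edges of weight $1$. It runs in the direction of increasing $s$ if step $c$ is $\rt$, and of decreasing $s$ otherwise. For $f(c)\le s\le L$, add an edge of weight $x_c^s$ from $(c-1,s)$ to $(c,s)$. We say that this edge has content $c$ and height $s$.

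Let the source $A_i$ be the first vertex of $\Lambda_{a_i-1}$, and let the sink $B_j$ be the last vertex of $\Lambda_{b_j}$. If $a_i\le b_j$, reading heights identifies the paths from $A_i$ to $B_j$ with the $f$-words on $[a_i,b_j]$ whose entries are at most $L$. There is one path, of weight $1$, if $a_i=b_j+1$, and there is none if $a_i>b_j+1$. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV,Lin}, the determinant of these path generating functions is the sum, over all permutations $\sigma$, of $\mathrm{sgn}(\sigma)$ times the total weight of the vertex-disjoint families of paths from $A_i$ to $B_{\sigma(i)}$.

Consider such a family. The number of its edges of content $c$ is
\[
|\{i\mid a_i\le c\}|-|\{j\mid b_j<c\}|=\ell_c,
\]
and their heights are distinct. Assign these edges, by increasing height, to the squares of $D$ of content $c$ in increasing order. Let $w(u)$ be the height of the edge assigned to $u$.

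Suppose that step $c$ is $\rt$. The paths meet $\Lambda_c$ in disjoint segments, so the $r$-th point of entry is joined to the $r$-th point of exit. In increasing order, the entries are the source on $\Lambda_c$, if there is one, followed by the edges of content $c$. The exits are the edges of content $c+1$, followed by the sink on $\Lambda_c$, if there is one. By Lemma \ref{chain}, the source is therefore joined to the single square of content $c+1$, partners are joined to each other, and the single square of content $c$ is joined to the sink. Moreover, $w$ increases along $D\cap C_c$, weakly between partners and strictly otherwise. That is,
\begin{equation}\label{gap}
w(v)-w(u)\ge d(v)-d(u)\quad\text{for consecutive $u<v$ in $D\cap C_c$.}
\end{equation}
If step $c$ is $\up$, then a source is the highest entry and a sink is the lowest exit. The second part of Lemma \ref{chain} then gives the same conclusions.

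It follows that the path from $A_i$ runs through the edges assigned to $S_i$ and ends at $B_i$. So $\sigma$ is the identity. Conversely, suppose that $w\colon D\to\Z$ satisfies \eqref{gap} for all $c$, and $f(c(u))\le w(u)\le L$ for all $u$. Its restrictions to $S_1,\ldots,S_k$ define paths, which are disjoint on each $\Lambda_c$ by \eqref{gap} and Lemma \ref{chain}. Since \eqref{gap} makes $w$ strictly increasing on each diagonal, the two constructions are mutually inverse.

The order on $D$ is generated by pairs of adjacent squares. Hence \eqref{gap} holds for all $c$ if and only if $\pi=w-d$ is order-preserving. The family has weight $x^{\pi+d}$, and the theorem follows on letting $L\to\infty$.
\qed

\section{Proof of Theorem \ref{main}}

By Theorem \ref{paths}, the determinant in \eqref{maineq} counts the order-preserving maps $\pi\ge-d$. In this section we compare them with reverse plane partitions, and then deduce the two corollaries. The comparison rests on the following lemma, which will be used again in Sections 4 and 5.

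\begin{lem}\label{excess}
Let $g\colon D\to\Z$ be any map, and put $\widehat g(u)=\max\{g(v)\mid v\in D,\ v\le u\}$. Then
\[
\sum_{\pi}x^\pi=x^{\widehat g}\,(R_D+Y),
\]
where the sum is over the order-preserving maps $\pi\colon D\to\Z$ with $\pi\ge g$, and $Y$ is a power series with nonnegative coefficients and no constant term. Moreover, $Y=0$ if and only if $\widehat g$ is constant on each connected component of $D$.
\end{lem}

\pf The map $\widehat g$ is order-preserving, and an order-preserving map $\pi$ satisfies $\pi\ge g$ if and only if $\pi\ge\widehat g$. Write $\pi=\widehat g+\tau$ with $\tau\ge0$. Every reverse plane partition occurs as such a $\tau$. So the formula holds with $Y=\sum x^\tau$, summed over the maps $\tau\ge0$ such that $\widehat g+\tau$ is order-preserving but $\tau$ is not. The zero map is not among them. If $\widehat g$ is constant on each component, there are no such maps at all.

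Otherwise, there are squares $u<v$ in $D$ with $\widehat g(u)<\widehat g(v)$. Let $\tau$ be the indicator function of
\[
T=\{t\in D\mid t\ge u,\ \widehat g(t)=\widehat g(u)\}.
\]
If $t\in T$ and $t'\in D$ satisfies $t'\ge t$, then either $t'\in T$ or $\widehat g(t')\ge\widehat g(t)+1$. Thus $\widehat g+\tau$ is order-preserving. But $\tau(u)=1$ and $\tau(v)=0$, so $Y\ne0$.
\qed

\noindent{\it Proof of Theorem \ref{main}.}
Apply Theorem \ref{paths} with $f=0$ and Lemma \ref{excess} with $g=-d$. Since $d+\widehat g=e$, we obtain \eqref{maineq}. As $d$ is order-preserving, $-\widehat g(u)$ is the least depth of an inner corner $v\le u$. Such corners lie in the component of $u$, and $-\widehat g(u)=d(u)$ when $u$ is itself an inner corner. Hence $\widehat g$ is constant on each component if and only if $\theta$ is level.

The series $R_D(q)$ and $R_D(q)+Y(q)$ both have constant term $1$. So \eqref{qeq} holds if and only if $N=\sum_u e(u)$ and $Y(q)=0$. The coefficients of $Y$ being nonnegative, $Y(q)=0$ is equivalent to $Y=0$.
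\qed

\noindent{\it Proof of Corollary \ref{all}.}
The set $\Gamma=\{(i,j)\mid i,j\ge1\}\setminus\mu$ meets $C_c$ in a final segment, whose first two elements are $\rho_c$ and $\rho_{c+1}$ in some order. These squares are therefore adjacent, and $\rho$ is a cutting strip. Since $\lambda/\mu$ is an order ideal of $\Gamma$, its squares of content $c$ have depths $0,1,\ldots,\ell_c-1$. An inner corner is the least square of $\lambda/\mu$ on its diagonal, so it has depth $0$. Thus $\rho$ is level, $e=d$, and $x^e=\prod_c x_c^{\binom{\ell_c}{2}}$.
\qed

\noindent{\it Proof of Corollary \ref{euler}.}
The square $(i,j)$ has depth $\lfloor(i+j-n-1)/2\rfloor$. Every inner corner of $\lambda/\delta_n$ satisfies $i+j=n+1$, so $\theta$ is level and $e=d$. The maximal squares of $\theta$ are those with $i+j=n+2$, that is, those whose content has the parity of $n$. This gives the description of the entries.
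\qed

For $\lambda=\delta_{n+2k}$, the strip of depth $i-1$ has $-a_i=b_i=n+2i-2$. Therefore $R[a_i,b_j](q)=\widetilde E^*_{2(n+i+j)-3}(q)$ and
\[
N=\sum_{i=1}^k(i-1)(2n+4i-3)=\frac{k(k-1)(6n+8k-1)}{6},
\]
so Corollary \ref{euler} contains \eqref{mpp}.

\section{Proof of Theorem \ref{twist}}

It is clear that (1) implies (2). In this section we derive (1) from (3) by choosing suitable bounds in Theorem \ref{paths}. We then construct a counterexample to (2) for each cutting strip not listed in (3).

\begin{lem}\label{good}
Suppose that $\theta$ satisfies condition (3), and let $D=\lambda/\mu$. There is a function $f\colon\Z\to\Z$ with the following properties.
\begin{itemize}
\item[(a)] $f(c(u))\le d(u)$ for all $u\in D$, with equality at the inner corners.
\item[(b)] $f(c)\ge f(c')$ whenever $\theta_c\le\theta_{c'}$.
\item[(c)] For $a\le b$, the function $f$ is constant on the contents of the minimal squares of $\theta[a,b]$.
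\end{itemize}
\end{lem}

\pf Let $\rho$ be the inner rim, and let $h(c)=d(\rho_c)$ be its depth with respect to $\theta$. Comparing row indices, we find
\begin{equation}\label{steps}
h(c+1)-h(c)=\begin{cases}
-1,&\text{if step $c$ is $\rt$ in $\theta$ and $\up$ in $\rho$},\\
1,&\text{if step $c$ is $\up$ in $\theta$ and $\rt$ in $\rho$},\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
Thus $h$ satisfies (b). It satisfies (a) because $\rho_{c(u)}\le u$ for $u\in D$, with equality at the inner corners. If no step $\rt$ of $\theta$ precedes a step $\up$, then each $\theta[a,b]$ has only one minimal square, and we take $f=h$.

In the remaining case, let $p$ be the integer such that steps $p-1$ and $p$ of $\theta$ are $\rt$ and $\up$. Put $f(c)=\min\{h(c),h(p)\}$. Then (b) and the inequality in (a) still hold. By \eqref{steps},
\[
h(p)\le h(p\pm1)\le h(p)+1,
\]
so $f(p-1)=f(p+1)$. If $\theta[a,b]$ has more than one minimal square, then its minimal squares are $\theta_{p-1}$ and $\theta_{p+1}$. This proves (c).

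It remains to show that $h(t)\le h(p)$ when $t$ is the content of an inner corner. In that case steps $t-1$ and $t$ of $\rho$ are $\up$ and $\rt$. If $t=p\pm1$, then \eqref{steps} gives $h(t)=h(p)$. If $t<p-1$, it gives
\[
h(t)=h(t+1)-1\le h(p-1)-1\le h(p).
\]
If $t>p+1$, it gives $h(t)=h(t-1)-1\le h(p+1)-1\le h(p)$. The case $t=p$ is trivial.
\qed

The counterexamples have two strips. For such a decomposition the exponents are almost forced.

\begin{lem}\label{two}
Suppose that $k=2$, that $\theta$ is not level for $D$, and that all four entries $R[a_i,b_j]$ are nonzero. If $R_D(q)=\det\big[q^{n_{ij}}R[a_i,b_j](q)\big]$, then for some integer $\beta$,
\[
R[a_1,b_1](q)\,R[a_2,b_2](q)-R_D(q)=q^\beta\,R[a_1,b_2](q)\,R[a_2,b_1](q).
\]
\end{lem}

\pf Put $\alpha=n_{11}+n_{22}$ and $\beta=n_{12}+n_{21}$. The series $R_D(q)$ and the four entries have constant term $1$. If $\beta<\alpha$, the lowest coefficient of the determinant is $-1$, which is impossible. If $\beta=\alpha$, then \eqref{qeq} holds with $N=-\alpha$, contrary to Theorem \ref{main}. So $\alpha<\beta$, and the lowest terms show that $\alpha=0$.
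\qed

\noindent{\it Proof of Theorem \ref{twist}.}
Assume (3), and take $f$ from Lemma \ref{good}. By (a), an order-preserving map belongs to $\Omega_f$ if and only if it is nonnegative. By (b) and (c), for $a\le b$ the lower bounds on an $f$-word on $[a,b]$ are equivalent to the constant lower bound $\gamma=\max_{a\le c\le b}f(c)$. Hence
\[
R_f[a,b]=(x_a\cdots x_b)^\gamma R[a,b].
\]
Theorem \ref{paths} gives $x^dR_D=\det\big[R_f[a_i,b_j]\big]$. Dividing the first row by $x^d$, we obtain (1).

Now assume that (3) fails. Condition (3) says that there is at most one pair $c<c'$ such that step $c$ is $\rt$ and step $c'$ is $\up$. So the steps of $\theta$ contain $\rt\,\rt\,\up$ or $\rt\,\up\,\up$ as a subsequence. Transposing all shapes exchanges these two patterns and preserves condition (2). We may therefore suppose that steps $s<t<r$ are $\rt$, $\rt$ and $\up$, respectively. Let
\[
D=\theta[s,t]\ \cup\ \big(\theta[t+1,r+1]-(1,1)\big).
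\]
This is the border strip obtained from $\theta[s,r+1]$ by changing step $t$ to $\up$. A diagonal translation, which changes neither the contents nor the decomposition, makes it a skew shape in the positive quadrant. Its two strips have contents $[s,t]$ and $[t+1,r+1]$. Its first and last squares are inner corners whose depths differ by one, so $\theta$ is not level. Since $R[t+1,t]=1$, condition (2) and Lemma \ref{two} would give
\begin{equation}\label{false}
R[s,t](q)\,R[t+1,r+1](q)-R_D(q)=q^\beta R[s,r+1](q).
\end{equation}

The left side counts the reverse plane partitions $w_s,\ldots,w_{r+1}$ of $\theta[s,r+1]$ with $w_t<w_{t+1}$. Subtract $1$ from $w_{t+1},\ldots,w_{r+1}$. We obtain exactly the order-preserving maps $\pi\ge g$ on $\theta[s,r+1]$, where $g$ is $0$ on contents at most $t$ and $-1$ on the others. The squares $\theta_s$ and $\theta_{r+1}$ are minimal, so $\widehat g(\theta_s)=0$ and $\widehat g(\theta_{r+1})=-1$. By Lemma \ref{excess}, the left side of \eqref{false} is a power of $q$ times $R[s,r+1](q)+Y(q)$, where $Y(q)$ is nonzero and has no constant term. This contradicts \eqref{false}. Hence (2) implies (3).
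\qed

Powers of $q$ cannot repair the Lascoux--Pragacz determinant either. For the outer rim in \eqref{example}, direct enumeration gives
\[
R[-1,3](q)\,R[1,2](q)-R_{(4,4)/(1)}(q)=q+3q^2+\cdots,
\]
while $R[-1,2](q)\,R[1,3](q)=1+2q+\cdots$. By Lemma \ref{two}, no exponents $n_{ij}$ exist for this decomposition.

\section{Shifted skew shapes}

In this section we extend Theorem \ref{main} to shifted shapes. The determinant becomes a Pfaffian, whose entries are still built from ordinary border strips. We use Stembridge's method \cite{Ste} for paths with free endpoints. Pfaffians of this block form for Schur $Q$-functions are due to Hamel \cite{Ham}; see also Foley and King \cite{FK}.

The shifted diagram of a strict partition $\lambda$ consists of the squares $(i,j)$ with $1\le i\le j\le\lambda_i+i-1$. Let $D=\lambda/\mu$ be a nonempty difference of two nested shifted diagrams, and let $\theta$ be a cutting strip. The definitions of $R_D$, inner corners, levelness, $e$, $\ell_c$ and the strips $S_1,\ldots,S_k$ are unchanged. Exactly $\ell=\ell_0$ strips begin on the main diagonal. We number them $S_1,\ldots,S_\ell$ from northwest to southeast, and put $r=2\lfloor\ell/2\rfloor$.

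For $1\le i,j\le k$, transpose $\theta[0,b_i]$ and place it so that the image of $\theta_0$ is immediately to the left of the first square of $\theta[0,b_j]$. The union is an ordinary border strip. Let $T_{ij}$ be the generating function of its reverse plane partitions, where each copy of $\theta_c$ carries the variable $x_c$. Let $Q$ be the $k\times k$ matrix with entries $T_{ij}-T_{ji}$. Let $H$ be the $k\times(k-r)$ matrix whose $j$-th row is
\[
\big(R[a_k,b_j],\ R[a_{k-1},b_j],\ \ldots,\ R[a_{r+1},b_j]\big).
\]

\begin{thm}\label{shifted}
For every shifted skew shape $D$ and every cutting strip $\theta$,
\[
\mathrm{Pf}\begin{pmatrix}Q&H\\-H^{\mathsf T}&0\end{pmatrix}=x^e\,(R_D+Y),
\]
where $Y$ is a power series with nonnegative coefficients and no constant term, and $Y=0$ if and only if $\theta$ is level for $D$. Every shifted skew shape has a level cutting strip with $x^e=\prod_c x_c^{\binom{\ell_c}{2}}$.
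\end{thm}

\pf For $s\ge0$, let $\varphi_s(j)$ be the generating function of the reverse plane partitions of $\theta[0,b_j]$ with entry $s$ in $\theta_0$. Then
\begin{equation}\label{phi}
R[0,b_j]=\sum_s\varphi_s(j),\qquad T_{ij}=\sum_{s\le t}\varphi_s(i)\varphi_t(j).
\end{equation}

Fix $0\le s_1<\cdots<s_\ell$. Take the graph in the proof of Theorem \ref{paths} with $f=0$ and $L$ large. Delete the edges of $\Lambda_{-1}$, and put $A_i=(-1,s_i)$ for $i\le\ell$. For $c\ge0$, the set $D\cap C_c$ still consists of consecutive elements of $C_c$. So Lemma \ref{chain} and the analysis of $\Lambda_c$ remain valid for $c\ge0$. By our numbering, the first edge of the path from $A_i$, $i\le\ell$, is assigned to the first square of $S_i$. Hence only the identity permutation occurs, and we may again let $L\to\infty$. Consequently, the determinant with $(i,j)$ entry $\varphi_{s_i}(j)$ for $i\le\ell$, and $R[a_i,b_j]$ for $i>\ell$, is the sum of $x^{\pi+d}$ over those $\pi\in\Omega_0$ for which $\pi+d$ has the values $s_1,\ldots,s_\ell$ on the main diagonal.

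We sum these determinants in an exterior algebra with generators $\xi_1,\ldots,\xi_k$. Put
\[
v_s=\sum_j\varphi_s(j)\xi_j,\qquad h_i=\sum_jR[a_i,b_j]\xi_j,\qquad
\omega=\sum_{s<t}v_sv_t=\sum_{i<j}Q_{ij}\xi_i\xi_j,
\]
where the last equality follows from \eqref{phi}. We have shown that
\begin{equation}\label{wedge}
\Big(\sum_{s_1<\cdots<s_\ell}v_{s_1}\cdots v_{s_\ell}\Big)h_{\ell+1}\cdots h_k
=\Big(\sum_{\pi\in\Omega_0}x^{\pi+d}\Big)\xi_1\cdots\xi_k .
\end{equation}
Any two elements $V,v$ of degree one satisfy $(1+V)(1+v)=\exp(Vv)(1+V+v)$. By induction on the number of factors and passage to the limit,
\[
(1+v_0)(1+v_1)(1+v_2)\cdots=\exp(\omega)\Big(1+\sum_sv_s\Big).
\]
Take the part of degree $\ell$. If $\ell$ is odd, then $a_\ell=0$ and $\sum_sv_s=h_\ell$. So for either parity of $\ell$, the left side of \eqref{wedge} is the part of degree $k$ in $\exp(\omega)h_{r+1}\cdots h_k$.

Adjoin further generators $\eta_k,\ldots,\eta_{r+1}$. The Pfaffian in the theorem is the coefficient of $\xi_1\cdots\xi_k\eta_k\cdots\eta_{r+1}$ in $\exp\big(\omega+\sum_{i>r}h_i\eta_i\big)$. The terms containing every $\eta_i$ add up to
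\[
\exp(\omega)\prod_{i>r}h_i\eta_i=\exp(\omega)\,h_{r+1}\cdots h_k\,\eta_k\cdots\eta_{r+1}.
\]
Thus the Pfaffian equals $\sum_{\pi\in\Omega_0}x^{\pi+d}$. The proof of Lemma \ref{excess} uses only that $D$ is a finite poset. The formula and the criterion for $Y=0$ therefore follow as in the proof of Theorem \ref{main}.

Finally, for $c\ge0$ let $\rho_c$ be the least square of content $c$ in $\{(i,j)\mid1\le i\le j\}\setminus\mu$. As in the proof of Corollary \ref{all}, consecutive squares $\rho_c$ are adjacent, and we extend them arbitrarily to a cutting strip. The squares of $D$ of content $c$ then have depths $0,\ldots,\ell_c-1$, and all inner corners have depth $0$. This proves the last assertion.
\qed

\end{document}
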